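\documentclass[leqno,12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\vep}{\varepsilon}
\newcommand{\sm}{\setminus}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Int}{int}

\begin{document}
\title[A regular logmodular algebra in $\C^3$]{A logmodular polynomial algebra\\ regular on a Cantor set in $\C^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 46J10; Secondary 32E20, 32E30, 46J15}
\keywords{uniform algebra, logmodular, regular, Cantor set, polynomial hull, generators, dense squares}

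\begin{abstract}
Feinstein and Izzo constructed a nontrivial uniform algebra that is logmodular and regular on the Cantor set. We show that such an algebra can be generated by three functions: there is a Cantor set $X$ in $\C^3$ such that $P(X)$ is nontrivial and logmodular and $|P(X)|$ is normal on $X$. The algebra also has dense squares, which settles a point left open by Feinstein and Izzo. A generic triple of its elements generates it. In this last assertion the number three is best possible.
\end{abstract}

\maketitle

\section{Introduction}

Joel Feinstein and Alexander Izzo \cite[Theorem~1.2]{FI} recently proved that the Cantor set carries a nontrivial logmodular uniform algebra $A$ such that $|A|=\{|f|:f\in A\}$ is normal. In particular, $A$ is regular on the Cantor set. Their algebra is obtained by selecting infinitely many functions from the fiber algebra of Kenneth Hoffman and Isadore Singer \cite{HS}, and the method gives no bound on the number of generators. It therefore does not tell us whether the phenomenon occurs in polynomial approximation on subsets of $\C^n$. Feinstein and Izzo also obtained an example with dense squares and with $|A|$ normal \cite[Theorem~1.7]{FI}, and they left open whether such an example can be logmodular. We settle both matters with a single algebra.

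\begin{theorem}\label{main}
There is a Cantor set $X$ in $\C^3$ such that $P(X)\neq C(X)$ and
\begin{enumerate}
\item[(a)] $P(X)$ is logmodular on $X$;
\item[(b)] $|P(X)|$ is normal on $X$, and hence $P(X)$ is regular on $X$;
\item[(c)] for every integer $d\geq 2$, the $d$th powers are dense in $P(X)$;
\item[(d)] $P(X)$ is antisymmetric;
\item[(e)] the triples that generate $P(X)$ form a dense $G_\delta$ subset of $P(X)^3$.
\end{enumerate}
\end{theorem}

By the Shilov idempotent theorem, the polynomial hull of $X$ is larger than $X$. By (c) and a lemma of Brian Cole \cite[Lemma~1.1]{Cole}, all Gleason parts of $P(X)$ are trivial and there are no nonzero bounded point derivations.

Assertion (e) is optimal, in the following sense.

\begin{theorem}\label{pairs}
If $A$ is a nontrivial logmodular algebra on a totally disconnected compact space, then the pairs that generate $A$ are not dense in $A^2$.
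\end{theorem}

A singly generated uniform algebra on the Cantor set is trivial, by Lavrentiev's theorem. Theorem~\ref{pairs} does not exclude the existence of exceptional generating pairs, and we have not been able to decide the following question.

\begin{question}
Is there a Cantor set $X$ in $\C^2$ such that $P(X)$ is nontrivial and satisfies (a) and (b)?
\end{question}

Theorem~\ref{main} also determines which spaces carry finitely generated examples.

\begin{corollary}\label{spaces}
A compact Hausdorff space $T$ carries a nontrivial, finitely generated, logmodular uniform algebra $A$ with $|A|$ normal on $T$ if and only if $T$ is metrizable, finite-dimensional, and uncountable.
\end{corollary}

Cantor sets with nontrivial polynomial hull go back to John Wermer \cite{W1} and Walter Rudin \cite{Rudin}. Izzo and Norman Levenberg \cite{IL} found one whose hull contains no analytic discs. Cole, Swarup Ghosh, and Izzo \cite{CGI} constructed a compact set $X$ in $\C^3$ with nontrivial hull such that $P(X)$ has dense squares. Izzo \cite{Izzo} constructed a doubly generated, strongly regular Dirichlet algebra on a one-dimensional space, as well as a logmodular algebra with dense squares and proper Shilov boundary. In \cite{CGI} and \cite{Izzo}, finite generation comes from adjoining inverses, roots, and logarithms of invertible elements, and the finitely generated algebras obtained have dense invertible group. That is impossible for the algebras we seek (see Lemma~\ref{noninvertible}), so we need a different approach.

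Our algebra is a limit of algebras that we call towers. A tower is made from a bordered Riemann surface by attaching further surfaces at its boundary points, and repeating this finitely many times. The simplest case is the familiar tomato can algebra. Properties (a)--(c) are easy to arrange with towers. Here we use Cole's idea of adjoining roots, and Izzo's observation \cite{Izzo} that roots turn the hypo-Dirichlet property of a Riemann surface into logmodularity.

The main work lies in (e). As in the theory of generator rank for $C^*$-algebras \cite{Thiel}, the Baire category theorem reduces the problem to perturbing a triple $F$ so that one prescribed function is nearly a polynomial in $F$. If $F$ satisfies a polynomial relation $P(F)=0$, then for $b$ in the algebra and $e\in\C^3$ we have
\[
P(F+tbe)/t\longrightarrow b\,(\partial_eP)(F)\qquad\text{as }t\to0 .
\]
Small perturbations of $F$ therefore reach every element of a certain ideal. We produce the relation by showing that finitely many functions in a tower can always be made to factor, approximately, through an algebraic surface. A general position argument then reduces what remains to interpolation at finitely many points.

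Section~\ref{prelim} collects notation and standard results. Towers are studied in Section~\ref{towers}, and the algebraic surfaces are constructed in Section~\ref{construction}. Theorem~\ref{main} and Corollary~\ref{spaces} are proved in Section~\ref{limit}, and Theorem~\ref{pairs} in Section~\ref{two}.

\section{Preliminaries}\label{prelim}

We refer to \cite{Stout} for uniform algebras and to \cite{GR} for several complex variables. For compact $X\subset\C^n$, the uniform closure of the polynomials on $X$ is written $P(X)$. Let $A$ be a uniform algebra on $X$. It is \emph{logmodular} if the functions $\log|g|$, with $g$ invertible in $A$, are dense in $C_\R(X)$. It is \emph{antisymmetric} if its only real-valued members are constants. We say that $|A|$ is \emph{normal on $X$} if, whenever $K_0$ and $K_1$ are disjoint closed sets, some $f\in A$ has $f=0$ on $K_0$ and $|f|=1$ on $K_1$. Requiring this only for singletons $K_1$ defines \emph{regularity on $X$}.

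In this paper a \emph{manifold} is an open subset of a closed, pure-dimensional complex submanifold of some $\C^k$. By the Docquier--Grauert theorem, a manifold $V$ admits a holomorphic retraction $\rho$ from a neighborhood in $\C^k$. An \emph{affine surface} is a nonsingular algebraic subset of some $\C^k$ of pure complex dimension two. It need not be connected. A \emph{regular function} on an affine algebraic set is the restriction of a polynomial. We often use the parametric form of Sard's theorem: if a smooth family of maps is transverse to a submanifold as a map of the variable and the parameter together, then almost every member of the family is transverse to it.

Let $A$ be a closed unital subalgebra of $C(X)$, not necessarily separating points. Tuples are given the maximum norm. For a manifold $V\subset\C^k$, let $V(A)$ be the set of $Y\in A^k$ whose joint spectrum lies in $V$. By the holomorphic functional calculus, a holomorphic map $H:V\to W$ induces a continuous map $Y\mapsto H(Y)$ from $V(A)$ to $W(A)$. Suppose that a character $\phi$ of $A$ is given. For $Y\in V(A)$ and $v\in V$ near $\phi(Y)$, we define the \emph{shift}
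\[
Y[v]=\rho\bigl(Y+v-\phi(Y)\bigr)\in V(A).
\]
It depends continuously on $v$, and satisfies $\phi(Y[v])=v$ and $Y[\phi(Y)]=Y$.

A \emph{bordered surface} is a compact connected Riemann surface $R$ with nonempty smooth border $\partial R$. We regard it as a subset of its double $\widehat R$. Let $\cA(R)$ be the algebra of continuous functions on $R$ that are holomorphic in the interior. We use three classical facts.

\begin{enumerate}
\item[(R1)] The maximal ideal space of $\cA(R)$ is $R$, and the functions holomorphic near $R$ are dense in $\cA(R)$ \cite{Bishop}.
\item[(R2)] The real span of the functions $\log|g|$, with $g$ invertible in $\cA(R)$, is dense in $C_\R(\partial R)$ \cite{W2}.
\item[(R3)] There is a nonconstant $\sigma\in\cA(R)$ with $|\sigma|=1$ on $\partial R$ \cite{Ahlfors}.
\end{enumerate}

By reflection, $\sigma$ is meromorphic on $\widehat R$. The set where $|\sigma|=1$ is exactly $\partial R$, and it contains no critical point of $\sigma$. Removing the poles of $\sigma$ from $\widehat R$ leaves a smooth affine curve $\Sigma\supset R$. By Runge's theorem, if a compact subset of $\Sigma$ has connected complement in $\widehat R$, then functions holomorphic near it can be approximated on it by regular functions on $\Sigma$.

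\begin{lemma}\label{position}
Let $o$ be an interior point of a bordered surface $R$, let $V$ be a manifold, let $D$ be a nowhere dense analytic subset of $V$, and let $y\in V(\cA(R))$.
\begin{enumerate}
\item[(i)] The map $y$ can be approximated uniformly by maps $y'$ into $V$, holomorphic near $R$, with $y'(o)=y(o)$ and $y'(\partial R)\cap D=\emptyset$.
\item[(ii)] Suppose that $D$ is the zero set of a holomorphic function $h$, that $S$ is a dense subset of $D$ consisting of nonsingular points, and that $y(o)\in S\cup(V\sm D)$. Then we may also require that $y'|R$ meet $D$ only at points of $S$, and transversally.
\end{enumerate}
\end{lemma}

\begin{proof}
Using (R1) and $\rho$, we may assume that $y$ is holomorphic near $R$. Choose a function $e$, holomorphic near $R$, whose only zero is a simple zero at $o$. For small $\xi\in\C^k$ put $y_\xi=\rho(y+e\xi)$. For $\zeta\neq o$, the map $\xi\mapsto y_\xi(\zeta)$ is a submersion. Since $D$ has real codimension at least two, $y_\xi(\partial R)$ misses $D$ for almost every $\xi$. This proves (i).

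In case (ii), for almost every $\xi$ the map $y_\xi$ also misses the singular set of $D$ and is transverse to the rest of $D$. This holds at $o$ too, because the derivative of $y_\xi$ at $o$ depends submersively on $\xi$. Let $\zeta_1,\dots,\zeta_r$ be the points of $R\sm\{o\}$ mapped into $D$. Add to $y_\xi$ a small holomorphic map that vanishes at $o$ and moves each $y_\xi(\zeta_l)$ to a nearby point of $S$, and then apply $\rho$. The resulting map $y'$ is still transverse to $D$ at these points and at $o$. So $h\circ y'$ vanishes there to the same orders as $h\circ y_\xi$. By the argument principle it has no other zeros in $R$.
\end{proof}

\section{Towers}\label{towers}

A tower will be a closed unital subalgebra $A$ of $C(X)$, for a compact metrizable space $X$, together with a distinguished character. We write $\phi$ for the distinguished character of every tower. Towers need not separate points.

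\begin{definition}
The tower of height $0$ is $\C$, on a one-point space. A tower of height at most $n+1$ is built from a bordered surface $R$, an interior point $o$, closed sets $E_1,\dots,E_J\subset\partial R$ whose interiors in $\partial R$ cover $\partial R$, and towers $A_j\subset C(X_j)$ of height at most $n$. Its elements are the tuples $f=(f_0,f_1,\dots,f_J)$ such that
\[
f_0\in\cA(R),\qquad f_j\in C(E_j,A_j),\qquad \phi(f_j(t))=f_0(t)\quad(t\in E_j).
\]
We regard $f$ as the function $(t,x)\mapsto f_j(t)(x)$ on the disjoint union $X$ of the spaces $E_j\times X_j$, and we set $\phi(f)=f_0(o)$.
\end{definition}

By the maximum principle $\|f_0\|_R\leq\|f\|_X$, so this does define a closed subalgebra $A$ of $C(X)$. The disc algebra, with evaluation at the origin, is a tower. We regard $\cA(R)$ as a subalgebra of $A$ by taking $f_j(t)$ to be the constant $f_0(t)$.

Every character of $A$ has one of the forms $f\mapsto f_0(\zeta)$ or $f\mapsto m(f_j(t))$, where $m$ is a character of $A_j$. Indeed, the ideal $\{f:f_0=0\}$ has quotient $\cA(R)$, and it is the direct sum of the ideals $C(E_j,\ker\phi)$ of the algebras $C(E_j,A_j)$. Thus a tuple $Y$ lies in $V(A)$ exactly when $Y_0$ maps $R$ into $V$ and each $Y_j(t)$ lies in $V(A_j)$. If $Y\in V(A)$ and $y\in V(\cA(R))$ is close to $Y_0$, then $\rho(Y+y-Y_0)$ is close to $Y$ and has first component $y$. We may therefore apply Lemma~\ref{position} to $Y_0$ at the cost of an arbitrarily small change in $Y$, with no change in $\phi(Y)$.

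A \emph{refinement} of a tower $A\subset C(X)$ is a tower $A'\subset C(X')$ with a continuous map $r:X'\to X$ such that $f\circ r\in A'$ and $\phi(f\circ r)=\phi(f)$ for all $f\in A$. We do not require $r$ to be onto. A function on $X$ and its pullback to $X'$ will be denoted by the same letter. A refinement of a refinement is a refinement, and every tower refines $\C$.

Most of our refinements come from the following procedure, which we call \emph{patching}. Let $\kappa:R'\to R$ be a holomorphic map of bordered surfaces that takes $\partial R'$ into $\partial R$ and an interior point $o'$ to $o$. Suppose that for each $t\in\partial R'$ we are given an index $j$ with $\kappa(t)\in\Int E_j$, a refinement $(A_t,r_t)$ of $A_j$, and a closed neighborhood $E_t\subset\kappa^{-1}(E_j)$ of $t$ in $\partial R'$. Select finitely many $t$ for which the interiors of the $E_t$ cover $\partial R'$. The tower $A'$ built from $R'$, $o'$, and these $E_t$ and $A_t$ refines $A$, by the map $(t',x)\mapsto(\kappa(t'),r_t(x))$. A function $y\in\cA(R')$ and continuous maps $f_t:E_t\to A_t$ with $\phi(f_t(t'))=y(t')$ define an element of $A'$. Since the $E_t$ may be taken as small as we please, a strict norm inequality that holds at $t'=t$ may be assumed to hold throughout $E_t$. The case in which $\kappa$ is the identity and $A_t=A_j$ is called \emph{subdivision}.

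In the rest of this section $A\subset C(X)$ is a tower and $\vep>0$. Each lemma is proved by induction on the height.

\begin{lemma}\label{modulus}
Let $u\in C_\R(X)$ and $a<b$. Some refinement of $A$ contains a function $f$ such that $\phi(f)=0$, the modulus $|f|$ takes only the values $0$ and $1$, $f=0$ where $u\leq a$, and $|f|=1$ where $u\geq b$.
\end{lemma}

\begin{proof}
For height $0$, use the disc algebra and $f=0$ or $f=z$. For the inductive step, take $a<a'<b'<b$. For $t\in\Int E_j$, apply the inductive hypothesis to $A_j$, $u(t,\cdot)$, $a'$, and $b'$. The resulting function serves for $u(t',\cdot)$, $a$, and $b$ whenever $t'$ is near $t$. Now patch, with first component $0$.
\end{proof}

\begin{lemma}\label{log}
Let $u\in C_\R(X)$. Some refinement of $A$ contains an invertible element $g$ with $\bigl\|\log|g|-u\bigr\|<\vep$.
\end{lemma}

\begin{proof}
For height $0$, take $g=e^u$. For the inductive step, put $\delta=\vep/2$. After subdividing and refining the $A_j$, we have invertible elements $g_j\in A_j$ with
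\[
\bigl\|\log|g_j|-u(t,\cdot)\bigr\|<\delta\qquad(t\in E_j).
\]
Put $b_j=\log|\phi(g_j)|$ and $b=\sum b_j\chi_j$, where $(\chi_j)$ is a partition of unity on $\partial R$ subordinate to the sets $\Int E_j$. By (R2), $b$ is within $\delta$ of $d^{-1}\log|G|$ for some positive integer $d$ and some invertible $G\in\cA(R)$. On a finite unbranched cover $\kappa:R'\to R$, the function $G$ has a $d$th root $g_0$.

Fix $t\in\partial R'$. Since $b(\kappa(t))$ is a convex combination of the $b_j$, there are indices $j,l$, possibly equal, with $\kappa(t)\in\Int E_j\cap\Int E_l$ and
\[
b_j-\delta<\log|g_0(t)|<b_l+\delta .
\]
Let $A_t$ be the tower built on the annulus $\{b_j-\delta\leq\log|\zeta|\leq b_l+\delta\}$, with base point $g_0(t)$, by attaching $A_j$ along the inner circle and $A_l$ along the outer circle. Then
\[
g_t=\bigl(\zeta,\ \zeta g_j/\phi(g_j),\ \zeta g_l/\phi(g_l)\bigr)
\]
is invertible in $A_t$, and $\phi(g_t)=g_0(t)$. Over the two circles, $\log|g_t|$ equals $\log|g_j|-\delta$ and $\log|g_l|+\delta$ respectively.

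As in patching, attach finitely many of the $A_t$ to $R'$ along small neighborhoods $E_t\subset\kappa^{-1}(E_j\cap E_l)$, and use a base point over $o$. The map $(t',\zeta,x)\mapsto(\kappa(t'),x)$ makes this tower a refinement of $A$: the pullback of $f\in A$ is, for each $t'$, an element of $A_t$ whose first component is the constant $f_0(\kappa(t'))$. The function $g_0$ and the maps $t'\mapsto g_t\,g_0(t')/g_0(t)$ define the required element.
\end{proof}

\begin{lemma}\label{lift}
Let $\tau:V^*\to V$ be a proper holomorphic map between manifolds of the same dimension. Let $Y\in V(A)$, and let $v^*\in V^*$ satisfy $\tau(v^*)=\phi(Y)$. Then there are a refinement $A'$ and $Y^*\in V^*(A')$ with $\phi(Y^*)=v^*$ and $\|\tau(Y^*)-Y\|<\vep$.
\end{lemma}

\begin{proof}
For height $0$, take $Y^*=v^*$. In general, the fibers of $\tau$ are compact analytic sets in Euclidean space, and so are finite. The critical values form a nowhere dense analytic set. By Lemma~\ref{position}(i), we may assume that $Y_0$ is holomorphic near $R$ and takes no critical value on $\partial R$.

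The analytic set $\{(\zeta,v):Y_0(\zeta)=\tau(v)\}$ is proper and finite over a neighborhood of $R$, and unbranched over $\partial R$. Counting equations shows that it has pure dimension one. In its normalization choose a point $o'$ over $(o,v^*)$, and let $R'$ be the component containing $o'$ of the part lying over $R$. We obtain a bordered surface and holomorphic maps $\kappa:R'\to R$ and $y:R'\to V^*$ with $\tau\circ y=Y_0\circ\kappa$ and $y(o')=v^*$.

For $t\in\partial R'$, choose $j$ with $\kappa(t)\in\Int E_j$. The inductive hypothesis gives a refinement $A_t$ of $A_j$ and $Y_t^*\in V^*(A_t)$ with $\phi(Y^*_t)=y(t)$ and $\|\tau(Y^*_t)-Y_j(\kappa(t))\|<\vep$. Patch $y$ with the shifts $Y_t^*[y(t')]$.
\end{proof}

Taking $\tau(z)=z^d$ on $\C$, we see that each element of $A$ is within $\vep$ of a $d$th power in some refinement.

The next lemma says that a tuple can be made to meet a given hypersurface in only finitely many points, in a strong algebraic sense. We write $\ord_v$ for the order of vanishing at $v$.

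\begin{lemma}\label{divide}
Let $h$ be a holomorphic function on a manifold $V$, with nowhere dense zero set $D$. Let $S$ be a dense subset of $D$ consisting of nonsingular points, and let $Y\in V(A)$ satisfy $\phi(Y)\in S\cup(V\sm D)$. Then there are a refinement $A'$, a tuple $Y'\in V(A')$, and a finite set $\Lambda\subset S$ such that $\phi(Y')=\phi(Y)$, $\|Y'-Y\|<\vep$, and
\[
b(Y')\in h(Y')A'
\]
for every holomorphic function $b$ on $V$ with $\ord_vb\geq\ord_vh$ for all $v\in\Lambda$.
\end{lemma}

\begin{proof}
For height $0$, take $Y'=Y$ and $\Lambda=\{Y\}\cap D$. For the inductive step, we may assume that $Y_0$ is as in Lemma~\ref{position}(ii). For $t\in\Int E_j$ we then have $\phi(Y_j(t))=Y_0(t)\notin D$. Applying the inductive hypothesis to $Y_j(t)$ gives $A_t$, $Y_t$, and $\Lambda_t$. For $t'$ near $t$ put
\[
\xi(t')=\frac{Y_0(t')-Y_0(t)}{h(Y_0(t))},\qquad
W_t(t')=\rho\bigl(Y_t+h(Y_t)\,\xi(t')\bigr).
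\]
Then $W_t(t)=Y_t$ and $\phi(W_t(t'))=Y_0(t')$. For any holomorphic $b$ on $V$, integrating the derivative of $b\circ\rho$ along a segment gives
\[
b(W_t(t'))=b(Y_t)+h(Y_t)\,e_b(t'),
\]
where $e_b$ is a continuous $A_t$-valued function with $e_b(t)=0$. This is valid on a neighborhood $E_t$ of $t$ that does not depend on $b$. Shrink $E_t$ so that $\|e_h\|<1$ on it. Patch $Y_0$ with the $W_t$ to obtain $A'$ and $Y'$. Let $\Lambda$ be the union of $Y_0(R)\cap D$ and the finitely many $\Lambda_t$ that are used.

Let $b$ be as in the statement. By transversality, $c_0=(b\circ Y_0)/(h\circ Y_0)$ belongs to $\cA(R)$. Also $b(Y_t)=h(Y_t)c_t$ for some $c_t\in A_t$, and hence
\[
b(W_t(t'))=h(W_t(t'))\,\frac{c_t+e_b(t')}{1+e_h(t')}.
\]
Since $h(Y_0(t'))\neq0$, applying $\phi$ shows that the fraction has the value $c_0(t')$ at $\phi$. Thus $c_0$ and these fractions define an element $c\in A'$, and $b(Y')=h(Y')c$.
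\end{proof}

\section{The main construction}\label{construction}

To factor a tower through an affine surface, we must join surfaces that represent the towers $A_j$ along the border of $R$. The next lemma provides the functions that do this. Given $R$, let $\sigma$ and $\Sigma$ be as in Section~\ref{prelim}. Fix a metric on $\widehat R$, and put $G=\Sigma\times\C$.

\begin{lemma}\label{boxes}
For every $\delta>0$ there are compact sets $O_1,\dots,O_J\subset\Sigma$ of diameter less than $\delta$, and closed arcs $I_j\subset O_j\cap\partial R$ whose interiors cover $\partial R$, with the following property. For every $\eta\in(0,1)$ there are compact sets $B_j$ with $I_j\times\{0\}\subset B_j\subset O_j\times\C$, and regular functions $\alpha_j,\beta_j$ on $G$, such that
\begin{enumerate}
\item[(i)] $\max(|\alpha_j|,|\beta_j|)>1$ on the boundary of $B_j$ in $G$;
\item[(ii)] $|\beta_j|<\eta$ on $I_j\times\{0\}$;
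\item[(iii)] $|\alpha_j|<\eta$ and $|\alpha_j\beta_j|<\eta$ on $R\times\{0\}$ and on each $B_l$ with $l\neq j$.
\end{enumerate}
\end{lemma}

\begin{proof}
The model is a square frame covering the real circle on the conic $x^2+y^2=1$. Let
\[
L=\{s\in\C:0.6\leq\operatorname{Re}s\leq1.1,\ |\operatorname{Im}s|\leq1.1\}.
\]
Let $p$ be one half of a Chebyshev polynomial of high degree. Then $|p(-y)|=|p(y)|$, we have $|p|\leq1/2$ on $[-1,1]$, and $\{|p|\leq1\}$ lies within distance $0.04$ of $[-1,1]$. In the same way choose a polynomial $q$ with $|q|\leq1/2$ on $[0.7,1]$ and with $\{|q|\leq1\}$ within distance $0.04$ of $[0.7,1]$. By making this last set still closer to the interval, we can ensure that
\begin{equation}\label{pq}
|q(x)|\leq1\quad\Longrightarrow\quad |p(x)|<1\ \text{ and }\ \bigl|p\bigl(\pm\sqrt{1-x^2}\,\bigr)\bigr|<1 .
\end{equation}
Put $B=\{(x,y)\in\C^2:|q(x)|\leq1,\ |p(y)|\leq1\}$. On $B$ we have $x+iy\in\Int L$. By \eqref{pq}, there is $\mu>0$ such that $|x^2+y^2-1|\geq\mu$ at all points of $B$ where $|p(y)|=1$.

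For large $n$, the function $\sigma^n$ is an unbranched covering over $\{1/2<|s|<2\}$. The components of the four sets $\{\sigma^n\in i^mL\}$, $m=0,1,2,3$, are then closed topological discs, and their diameters tend to $0$ as $n\to\infty$. Fix $n$ so that the diameters are less than $\delta$. Call these discs $O_1,\dots,O_J$, and let $m_j$ be the value of $m$ belonging to $O_j$. Since $L\cap(-L)=\emptyset$, distinct discs for which $m_j$ has the same parity are disjoint. Put
\[
s_j=i^{-m_j}\sigma^n,\qquad I_j=\{t\in O_j\cap\partial R:\operatorname{Re}s_j(t)\geq0.7\}.
\]
Since $0.7<1/\sqrt2$, the interiors of the $I_j$ cover $\partial R$.

For the moment denote the second coordinate on $\Sigma\times\C$ by $Q$. Where $\sigma\neq0$, define functions $x_j,y_j$ by
\[
x_j+iy_j=s_j,\qquad x_j-iy_j=(1+Q)/s_j .
\]
Then $Q=x_j^2+y_j^2-1$. Moreover $y_j=\pm y_l$ if $m_j-m_l$ is even, and $y_j=\pm x_l$ if $m_j-m_l$ is odd. The map $(x_j,y_j)$ takes $(\Int O_j)\times\C$ biholomorphically onto $\{x+iy\in\Int L\}$. Let $B_j$ be the preimage of $B$ under this biholomorphism. On $I_j\times\{0\}$ we have $x_j\in[0.7,1]$ and $y_j\in[-1,1]$, so $B_j$ contains this arc.

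Now let $\eta$ be given, and choose $k$ with $2^{1-k}<\eta/2$. The function $2q(x_j)^k$ is a polynomial in $Q$ with coefficients holomorphic near $O_j$. By Runge's theorem there is a regular function $\beta_j$ within $\eta/2$ of it on $B_j$. Then (ii) holds, and $|\beta_j|>1$ at the points of $B_j$ where $|q(x_j)|=1$.

Next put
\[
\alpha_j=\frac4\mu\,Q\,\chi_j\,p(y_j)^K ,
\]
where $\chi_j$ is a regular function on $\Sigma$ with $|\chi_j-1|<1/2$ on $O_j$, and $K$ is a positive integer. Then $|\alpha_j|>1$ at the points of $B_j$ where $|p(y_j)|=1$, so (i) holds. If $l\neq j$ and $m_l-m_j$ is even, then $|p(y_j)|\leq1$ on $B_l$. By Runge's theorem we can take $\chi_j$ so small on all these $O_l$ that the inequalities in (iii) hold on these $B_l$, whatever $K$ may be. If $m_l-m_j$ is odd, then $|p(y_j)|=|p(x_l)|<1$ on $B_l$ by \eqref{pq}. The inequalities hold on these $B_l$ once $K$ is large.

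Finally, each $\alpha_j$ is a polynomial in $Q$ without constant term, whose coefficients are rational on $\Sigma$ with poles only at zeros of $\sigma$. Substitute $Q=\sigma^Mw$ with $M$ large. In the new coordinate $w$, all the $\alpha_j$ and $\beta_j$ are regular on $G$, and $\alpha_j=0$ where $w=0$. The substitution is biholomorphic where $\sigma\neq0$, so the properties already obtained are unaffected.
\end{proof}

\begin{proposition}\label{surface}
Let $A$ be a tower, $Z\in A^N$, and $\vep>0$. Then there are a refinement $A'$, an affine surface $V$, a tuple $Y\in V(A')$, and a regular map $\Phi:V\to\C^N$ with $\|\Phi(Y)-Z\|<\vep$.
\end{proposition}

\begin{proof}
We use induction on the height. For height $0$, take $V=\C^2$, $Y=0$, and $\Phi$ constant. In the inductive step it is enough to obtain the bound $5\vep$.

\smallskip
\emph{Step 1: Preparing the attached towers.}
After subdividing and refining the $A_j$, we have affine surfaces $V_j$, tuples $U_j\in V_j(A_j)$, and regular maps $\Phi_j$ with
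\begin{equation}\label{close}
\|\Phi_j(U_j)-Z_j(t)\|<\vep\qquad(t\in E_j).
\end{equation}
This condition survives small changes in $U_j$. Put $o_j=\phi(U_j)$.

Choose a regular function $g_j$ on $V_j$ that vanishes at $o_j$ and has $0$ as a regular value. By Sard's theorem, almost any affine function vanishing at $o_j$ will do. Apply Lemma~\ref{divide} with $S=D=g_j^{-1}(0)$. We may thus assume that there is a finite set $\Lambda_j\subset g_j^{-1}(0)$, containing $o_j$, such that $b(U_j)\in g_j(U_j)A_j$ for every regular $b$ vanishing on $\Lambda_j$. Let $h_j$ be a generic linear combination of generators of the ideal of $\Lambda_j$. These generators have no common zero off $\Lambda_j$, and their differentials span at each point of $\Lambda_j$. So $h_j$ has only simple zeros on the curve $g_j^{-1}(0)$. In other words,
\[
\pi_j=(g_j,h_j):V_j\to\C^2
\]
is locally biholomorphic at each of its zeros.

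Write $h_j(U_j)=g_j(U_j)\Gamma_j$ with $\Gamma_j\in A_j$. Subtracting a multiple of $g_j$ from $h_j$, and then rescaling both functions, we arrange that $\phi(\Gamma_j)=0$, $\|g_j(U_j)\|<1$, and $\|\Gamma_j\|<1$. Put
\[
\Omega_j=\{(v,\gamma)\in V_j\times\C: h_j(v)=\gamma g_j(v),\ |g_j(v)|<1,\ |\gamma|<1\}.
\]
The form $dh_j-\gamma\,dg_j-g_j\,d\gamma$ does not vanish where $h_j=\gamma g_j$, so $\Omega_j$ is a manifold of dimension two. The tuple $\widetilde U_j=(U_j,\Gamma_j)$ lies in $\Omega_j(A_j)$, and $\phi(\widetilde U_j)=(o_j,0)$.

\smallskip
\emph{Step 2: Choosing the parameters.}
Choose a regular map $\Phi_0:\Sigma\to\C^N$ within $\vep$ of $Z_0$ on $R$, and regard it also as a map on $G$. Apply Lemma~\ref{boxes} with $\delta$ so small that $\Phi_0$ varies by less than $\vep$ on each $O_j$, and each arc $I_j$ lies in one of the sets $E_l$. After subdividing and repeating the data of Step~1 as needed, we may assume that $E_j=I_j$ for $j=1,\dots,J$.

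Let $\iota_j$ be the local inverse of $\pi_j$ with $\iota_j(0)=o_j$. Choose $\eta\in(0,1)$ so small that the following hold for all $j$, where $\Delta$ is the open bidisc of radius $\eta$ about $0$.
\begin{enumerate}
\item[(A)] The map $\iota_j$ is defined on $\Delta$, and $\|\Phi_j\circ\iota_j-\Phi_j(o_j)\|<\vep/J$ there.
\item[(B)] For $(a,b)\in\Delta$, the shift $\widetilde U_j[(\iota_j(a,ab),b)]\in\Omega_j(A_j)$ is defined, and its $V_j$-component satisfies \eqref{close} in place of $U_j$.
\end{enumerate}
Take $B_j,\alpha_j,\beta_j$ from Lemma~\ref{boxes} for this $\eta$, and put $\psi_j=(\alpha_j,\alpha_j\beta_j)$.

\smallskip
\emph{Step 3: The surface.}
Define
\begin{align*}
V&=\{(z,v_1,\dots,v_J)\in G\times V_1\times\dots\times V_J:\pi_j(v_j)=\psi_j(z)\text{ for all }j\},\\
V_j^*&=\{(z,v)\in G\times V_j:\pi_j(v)=\psi_j(z)\}.
\end{align*}
Conditions (i)--(iii) of Lemma~\ref{boxes} survive the addition of small constants $a_j$ to $\alpha_j$ and $b_j$ to $\beta_j$. At each of its zeros, the map $\pi_j(v_j)-\psi_j(z)$ is a submersion in the variables $(v_j,a_j,b_j)$. Indeed, if $\alpha_j(z)+a_j\neq0$, then it is a submersion in $(a_j,b_j)$. Otherwise $\pi_j(v_j)=0$, and it is a submersion in $v_j$. These variables occur in none of the other equations. By Sard's theorem we can therefore choose the constants so that $V$ and all the $V_j^*$ are affine surfaces. We absorb the constants into $\alpha_j$ and $\beta_j$.

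Put
\[
\Omega_j^*=\{(z,v)\in V_j^*:z\in B_j,\ |\alpha_j(z)|<1,\ |\beta_j(z)|<1\}.
\]
By (i), this is an open subset of $V_j^*$. The map
\[
\tau_j:\Omega_j^*\to\Omega_j,\qquad \tau_j(z,v)=(v,\beta_j(z)),
\]
is proper, because $B_j$ is compact and $\alpha_j(z)=g_j(v)$ on $V_j^*$. By (iii), there is a holomorphic map $e_j:\Omega_j^*\to V$ that keeps $z$, sets $v_j=v$, and sets $v_l=\iota_l(\psi_l(z))$ for $l\neq j$.

Define $\Phi$ on $V$ by
\[
\Phi(z,v_1,\dots,v_J)=\Phi_0(z)+\sum_{l=1}^J\bigl(\Phi_l(v_l)-\Phi_l(o_l)\bigr).
\]
Let $t\in I_j$. On $B_j$ the map $\Phi_0$ is within $2\vep$ of $Z_0(t)$. Applying $\phi$ to \eqref{close} shows that $\Phi_j(o_j)$ is within $\vep$ of $Z_0(t)$. Together with (A), this gives
\begin{equation}\label{four}
\|\Phi(e_j(z,v))-\Phi_j(v)\|<4\vep\qquad\bigl((z,v)\in\Omega_j^*\bigr).
\end{equation}

\smallskip
\emph{Step 4: The tuple $Y$.}
By (iii), we can define $Y_0\in V(\cA(R))$ by
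\[
Y_0(\zeta)=\bigl(z,\iota_1(\psi_1(z)),\dots,\iota_J(\psi_J(z))\bigr),\qquad z=(\zeta,0).
\]
Let $t\in\Int I_j$, and put $z=(t,0)$ and $v^*=(z,\iota_j(\psi_j(z)))$. By (ii) and (iii), the point $(a,b)=(\alpha_j(z),\beta_j(z))$ lies in $\Delta$. Hence
\[
v^*\in\Omega_j^*,\qquad e_j(v^*)=Y_0(t),\qquad\tau_j(v^*)=(\iota_j(a,ab),b).
\]
Apply Lemma~\ref{lift} to $\tau_j$ and the shift in (B). We obtain a refinement $A_t$ of $A_j$ and a tuple $Y_t^*\in\Omega_j^*(A_t)$, with $\phi(Y_t^*)=v^*$, whose $V_j$-component satisfies \eqref{close}. Put $Y_t=e_j(Y_t^*)\in V(A_t)$. Then $\phi(Y_t)=Y_0(t)$, and \eqref{four} gives $\|\Phi(Y_t)-Z_j(t)\|<5\vep$. Patching $Y_0$ with the shifts $Y_t[Y_0(t')]$ completes the proof.
\end{proof}

We can now carry out the perturbation described in the introduction.

\begin{proposition}\label{capture}
Let $A$ be a tower, $F\in A^3$, $g\in A$, and $\vep>0$. Then there are a refinement $A'$, a triple $F'\in(A')^3$, and a polynomial $p$ with $\|F'-F\|<\vep$ and $\|p(F')-g\|<\vep$.
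\end{proposition}

\begin{proof}
Apply Proposition~\ref{surface} to $(F,g)$. After refining $A$, we have an affine surface $V\subset\C^k$, a tuple $Y\in V(A)$, and regular maps $\Phi:V\to\C^3$ and $\Gamma:V\to\C$ with
\begin{equation}\label{start}
\|\Phi(Y)-F\|<\vep,\qquad\|\Gamma(Y)-g\|<\vep .
\end{equation}
All changes made below will be small enough to preserve \eqref{start}.

Add to $\Phi$ a small linear map $\C^k\to\C^3$. The projectivized tangent bundle of $V$ has dimension three. The vanishing of $d\Phi$ on a given tangent line imposes three independent conditions on the linear map. So for almost every choice, the algebraic set of points where $\Phi$ is not an immersion is finite. Then $\Phi$ is constant on no curve, and hence has finite fibers.

The Zariski closure of the image of each component of $V$ is therefore a hypersurface in $\C^3$. Let $P$ be a polynomial without repeated factors that defines the union of these hypersurfaces. Then $P\circ\Phi=0$. For a suitable $e\in\C^3$, the directional derivative $\partial_eP$ vanishes identically on none of the hypersurfaces. Thus
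\[
h=(\partial_eP)\circ\Phi
\]
has nowhere dense zero set $D$, which is a curve or is empty. Choose a dense set $S$ of nonsingular points of $D$ such that $\Phi|S$ is injective and $\Phi$ is an immersion at each point of $S$. This is done by picking one point from each member of a countable base for $D$. At each stage only finitely many points have to be avoided.

After a shift we may assume that $\phi(Y)\notin D$. Let $A'$, $Y'$, and $\Lambda\subset S$ be given by Lemma~\ref{divide}. Near each $v\in\Lambda$, the function $\Gamma$ is the composite of $\Phi$ with a holomorphic germ at $\Phi(v)$, and the points $\Phi(v)$ are distinct. Interpolating finite jets of these germs gives a polynomial $p_0$ such that $\ord_v(\Gamma-p_0\circ\Phi)\geq\ord_vh$ for all $v\in\Lambda$. Put $H=\Phi(Y')$. Then $P(H)=0$, and for some $b\in A'$,
\[
\Gamma(Y')=p_0(H)+b\,(\partial_eP)(H).
\]
It follows that
\[
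\bigl(p_0+t^{-1}P\bigr)(H+tbe)\longrightarrow\Gamma(Y')\qquad\text{as }t\to0.
\]
Take $F'=H+tbe$ and $p=p_0+t^{-1}P$ with $t\neq0$ small.
\end{proof}

\section{The Cantor set and more general spaces}\label{limit}

\begin{proof}[Proof of Theorem~\ref{main}]
We construct towers $A_n\subset C(X_n)$, each refining the one before, starting with the disc algebra $A_0$. As soon as $A_n$ has been constructed, choose countable dense sets $\mathcal F_n\subset A_n$ and $\mathcal U_n\subset C_\R(X_n)$. With them we associate the following countably many tasks, in which $\vep$ runs through the positive rationals:
\begin{enumerate}
\item[(1)] apply Lemma~\ref{modulus} to $u\in\mathcal U_n$, with $a=0$ and $b=1$;
\item[(2)] apply Lemma~\ref{log} to $u\in\mathcal U_n$ and $\vep$;
\item[(3)] use Lemma~\ref{lift} to approximate $f\in\mathcal F_n$ within $\vep$ by a $d$th power, where $d\geq2$;
\item[(4)] apply Proposition~\ref{capture} to $F\in\mathcal F_n^3$, $g\in\mathcal F_n$, and $\vep$.
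\end{enumerate}
At each step we perform one task, using the pullbacks of its data to the current tower. A diagonal enumeration ensures that every task is eventually performed. The equalities and inequalities it produces persist under all later pullbacks.

Let $X_\infty$ be the inverse limit of the $X_n$, a nonempty compact metrizable space. Regard all the functions above as functions on $X_\infty$. By the Stone--Weierstrass theorem, $\bigcup\mathcal U_n$ is dense in $C_\R(X_\infty)$. The images of the spaces $X_m$ in $X_n$ decrease to the image of $X_\infty$, so
\[
|\phi(f)|\leq\lim_{m\to\infty}\|f\|_{X_m}=\|f\|_{X_\infty}\qquad(f\in A_n).
\]
Hence $\phi$ is represented on $\bigcup A_n$ by a probability measure $\mu$ on $X_\infty$. Let $K$ be the support of $\mu$, and let $A$ be the closure in $C(K)$ of the restrictions of the functions in $\bigcup A_n$. Then $\mu$ is multiplicative on $A$.

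Given disjoint closed sets $K_0,K_1\subset K$, some $u\in\bigcup\mathcal U_n$ has $u<0$ on $K_0$ and $u>1$ on $K_1$. Task (1) provides $f\in A$ with $f=0$ on $K_0$ and $|f|=1$ on $K_1$, whose modulus takes only the values $0$ and $1$. So $A$ separates points, $|A|$ is normal on $K$, and $K$ is totally disconnected. Tasks (2) and (3) show that $A$ is logmodular and has dense $d$th powers.

If $f\in A$ is real-valued, then $\int(f-\int f\,d\mu)^2\,d\mu=0$ by multiplicativity, so $f$ is constant on $K$. Thus $A$ is antisymmetric. The coordinate function in $A_0$ has modulus $1$ and integral $0$, so $K$ has more than one point. Therefore $A\neq C(K)$. If $x$ were an isolated point of $K$, regularity would put the characteristic function of $\{x\}$ in $A$, contrary to antisymmetry. Hence $K$ is a Cantor set.

For $g\in\bigcup\mathcal F_n$ and a positive integer $m$, consider the set of $F\in A^3$ such that $\|p(F)-g\|<1/m$ for some polynomial $p$. This set is open, and by task (4) it is dense. The intersection of these countably many sets is the set of generating triples. By the Baire category theorem it is a dense $G_\delta$. Choose a generating triple $F$ and put $X=F(K)$. Then $F$ is a homeomorphism of $K$ onto $X$ that identifies $A$ with $P(X)$.
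\end{proof}

\begin{proof}[Proof of Corollary~\ref{spaces}]
A finite set of generators embeds $T$ in some $\C^n$, and a countable compact space carries no nontrivial uniform algebra \cite{Rudin2}. So the conditions are necessary.

Conversely, suppose that they hold. Then we may regard $T$ as a subset of some $\R^m$, and $T$ contains a Cantor set $K$. Transfer the algebra of Theorem~\ref{main} to an algebra $B$ on $K$, and put $A=\{f\in C(T):f|K\in B\}$. It is shown in the proof of \cite[Theorem~1.4]{FI} that $A$ inherits from $B$ nontriviality, logmodularity, and normality of the set of moduli. Let $r$ be the distance to $K$. By the Stone--Weierstrass theorem, the closed algebra generated by $r,rx_1,\dots,rx_m$ contains every continuous function vanishing on $K$. These functions, together with continuous extensions of three generators of $B$, generate $A$.
\end{proof}

\section{Pairs of generators}\label{two}

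\begin{lemma}\label{noninvertible}
A nontrivial logmodular algebra $A$ on a totally disconnected compact space $X$ contains a noninvertible function with no zeros on $X$. In particular, the invertible elements are not dense in $A$.
\end{lemma}

\begin{proof}
Since $A$ is nontrivial, there is a clopen set $U$ whose characteristic function is not in $A$. Choose $g\in A$ with $|g|<1$ on $U$ and $|g|>1$ off $U$. If the spectrum of $g$ missed the unit circle, the functional calculus would put that characteristic function in $A$. So $f=g-\lambda$ is noninvertible for some $\lambda$ of modulus one, and $f$ has no zeros on $X$. If invertible elements converged to $f$, their inverses would converge uniformly on $X$ to $1/f$, which is not in $A$.
\end{proof}

To prove Theorem~\ref{pairs}, we compose this function with a plane curve that crosses itself, and show that no small perturbation removes the crossing. Since there may be no analytic discs, we replace the usual intersection argument by the operator matrix that describes the Taylor spectrum of a commuting pair \cite{Vasilescu}.

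\begin{proof}[Proof of Theorem~\ref{pairs}]
Take $f$ as in Lemma~\ref{noninvertible}, scaled so that $|f|>3$ on $X$. The spectrum of $f$ contains $0$ and has its boundary in $f(X)$, so it contains $\pm2$. Choose characters $m_\pm$ with $m_\pm(f)=\pm2$. The sets $\{|\widehat f\mp2|\leq1\}$ in the maximal ideal space are disjoint from $X$. By Rossi's local maximum modulus principle, $m_\pm$ has a representing measure $\mu_\pm$ on $\{|\widehat f\mp2|=1\}$.

Let $H_\pm$ be the closure of $A$ in $L^2(\mu_\pm)$, and let $H=H_+\otimes H_-$. For $a\in A$, let $a_+$ and $a_-$ be the operators of multiplication by $a$ in the first and second factors. All these operators commute. The operators $S_1=f_+-2$ and $S_2=f_-+2$ are isometries with $S_1^*S_2=S_2S_1^*$, and their ranges are orthogonal to the vector $\mathbf 1=1\otimes1$. For a pair $T=(T_1,T_2)$ of operators on $H$, put
\[
D(T)=\begin{pmatrix}T_1&T_2\\-T_2^*&T_1^*\end{pmatrix}.
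\]
Then $D(S)^*D(S)$ is diagonal, with entries $1+S_2S_2^*$ and $1+S_1S_1^*$. So $\|D(S)\xi\|\geq\|\xi\|$ for all $\xi$. Also, the range of $D(S)$ is orthogonal to $(\mathbf 1,0)$.

By Runge's theorem there is a polynomial map $\Psi:\C\to\C^2$ that is within $1/16$ of $(\zeta-2,0)$ on $\{|\zeta-2|\leq1\}$, and within $1/16$ of $(0,\zeta+2)$ on $\{|\zeta+2|\leq1\}$. Suppose that some pair $(u,v)$ with $\|(u,v)-\Psi(f)\|<1/16$ generates $A$. Put
\[
T_1=u_+-u_-,\qquad T_2=v_--v_+ .
\]
Then $\|T_l-S_l\|<1/4$ for $l=1,2$, so $\|D(T)-D(S)\|<1/2$. Hence $D(T)$ is bounded below by $1/2$ and has closed range. It is not onto, since $D(T)\xi=(\mathbf 1,0)$ would give $\|\xi\|\leq2$ and
\[
1=\bigl|\bigl\langle(D(T)-D(S))\xi,(\mathbf 1,0)\bigr\rangle\bigr|<1 .
\]
So there is a nonzero vector $(x,y)$ with
\[
0=D(T)^*(x,y)=(T_1^*x,T_2^*x)+(-T_2y,T_1y).
\]
The two summands are orthogonal because $T_1$ and $T_2$ commute, so both vanish.

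Now choose a polynomial $a$ in $u$ and $v$ with $\|a-f\|<1/2$. Since $f_+-f_-=4+S_1-S_2$, the operator $a_+-a_-$ is within $3$ of $4$, and so is invertible. On the other hand, $a_+-a_-=C_1T_1+C_2T_2$, where $C_1$ and $C_2$ are polynomials in $u_\pm$ and $v_\pm$. This operator annihilates $y$, and its adjoint annihilates $x$. Thus $x=y=0$, a contradiction.
\end{proof}

\end{document}
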